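\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Clustered Decoding under Local Connectivity -- The Degrees of Freedom of Generic Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Jafar, Shamai and Wigger proved that a locally connected ring of 4 users with pairwise clustered decoding has at most $\frac{12}{5}$ degrees of freedom (DoF). They attained this bound on one specially designed channel and left the generic value open. We determine the entire DoF region of this network for generic channels, time-varying or constant, and for every number of users $K\geq4$. The sum DoF are exactly $\frac{3K}{5}$. More generally, let each receiver hear $m+1$ consecutive sources and let each decoder access $M$ consecutive receivers. We show that the generic sum DoF are exactly $K\frac{M+m-1}{M+2m-1}$. This holds for all $K\geq M+m$ when $\min(m,M)\leq2$, and for all $K$ above an explicit threshold otherwise. The schemes are designed for channels whose coefficients are polynomials with prescribed roots, and are then transferred to generic channels.
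\end{abstract}

\section{Introduction}

Three parameters describe a ring of users whose receivers share their observations.
\begin{enumerate}
\item {\it Connectivity --} the number $m+1$ of consecutive sources heard by a receiver.
\item {\it Cooperation --} the number $M$ of consecutive receivers available to a decoder.
\item {\it Offset --} the location of the desired source among the $M+m$ sources that reach its decoder.
\end{enumerate}
We find how the DoF depend on the first two, and show that the third is immaterial for generic channels in every sufficiently large ring.

\subsection{The Problem}
Sources $1,\dots,K$ have independent messages for Decoders $1,\dots,K$, with indices taken modulo $K$. In the network of \cite{WJSW}, Receiver $k$ hears Sources $k-1,k,k+1$, and Decoder $k$ observes Receivers $k$ and $k+1$. We call this the \emph{pairwise network}. It has $m=M=2$.

{\it Problem Statement:} Find the DoF of the pairwise network for generic channels and every $K$, and extend the answer to arbitrary $m$ and $M$.

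\subsection{Prior Work}
For $K=4$, the main theorem of \cite{WJSW} bounds the DoF of the pairwise network by $\frac{12}{5}$ for all non-zero channel realizations. The bound is attained there on a channel built from powers of one diagonal matrix, and an extension to long linear networks is announced. The generic DoF are posed as an open problem for 4 users, for more users, and for larger clusters.

Lapidoth, Levy, Shamai and Wigger \cite{LLSW} study linear networks with $m\leq2$. Without message sharing at the transmitters, their asymptotic DoF per user are $\frac{M}{M+1}$ for $m=1$, and generically $\frac{M+1}{M+3}$ for $m=2$ with clusters \emph{centered} at the desired user. For off-center clusters, such as those of the pairwise network, they give inner and outer bounds that do not meet in general. Annapureddy, El Gamal and Veeravalli treat fully connected networks in \cite{AEV}, and transmitter cooperation with freely chosen clusters in \cite{EAV}. For $M=1$, the value $\frac12$ per user is achieved by the alignment scheme of Cadambe and Jafar \cite{CJ}. We know of no earlier solution to the problem above, even for $K=4$.

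\subsection{Contribution}
For the pairwise network with any $K\geq4$, we find the full generic DoF region (Theorems \ref{thm:outer} and \ref{thm:region}). Its sum DoF are $\frac{3K}{5}$. Thus the inequality of \cite{WJSW} is an \emph{equality for almost all channels}. That inequality is also the sum of four sharper ones, $d_k+(d_1+d_2+d_3+d_4)\leq3$, each valid for every realization.

For general $m$ and $M$, and every offset, Theorem \ref{thm:sum} gives
\begin{equation}\label{eq:main}
{\rm DoF}=K\,\frac{M+m-1}{M+2m-1}.
\end{equation}
All $K\geq M+m$ are covered if we keep either the connectivity of \cite{WJSW} ($m=2$) or its cluster size ($M=2$). For any other fixed $m$ and $M$, all but finitely many $K$ are covered.

\subsection{Significance}
First, the formula is exact for finite rings. It shows that the loss of DoF relative to full connectivity, discovered in \cite{WJSW}, occurs in the pairwise network only for $K=4$.

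Second, the achievability method may be useful elsewhere. We replace each channel coefficient by a polynomial in one variable, and place the roots so that each decoder can zero-force at sufficiently many points. A transfer lemma then gives the same DoF on generic channels. The starting point is the example in \cite{WJSW}, whose coefficients are monomials. The transfer builds on asymptotic alignment \cite{CJ} and on its counterpart for constant channels \cite{MGMK,MA}. Algebraic independence was used for cooperative networks in \cite{AEV}. Our outer bounds combine two known tools: replication of users \cite{YSJ}, and the multiple access argument used on the line for $m\leq2$ in \cite{LLSW}.

\section{System Model}
Fix integers $\ell,r\geq0$ and $m$ with $1\leq m\leq\ell+r<K$. Write $m=a+b$ with integers $a,b\geq0$. At time $t$, Receiver $i$ observes
\[
Y_i(t)=\sum_{j=i-a}^{i+b}H_{ij}(t)X_j(t)+Z_i(t).
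\]
Signals are complex, inputs have average power at most $\rho$, and the noises are independent standard Gaussians. Source $k$ encodes an independent uniform message $W_k$ of rate $R_k$. Decoder $k$ observes the receivers in its cluster
\[
\mathcal C_k=[k-\ell+a,\;k+r-b].
\]
It therefore hears Sources $k-\ell,\dots,k+r$ through $M=\ell+r-m+1$ receivers. These sources are distinct because of the standing assumption $\ell+r<K$, that is, $K\geq M+m$.

Changing $(a,b)$ with $a+b=m$ only renumbers the receivers, so we call $(a,b)$ a \emph{labeling}. A pair $e=(i,j)$ with $-a\leq j-i\leq b$ is a \emph{link}. Its \emph{position} $\pi(e)=j-i+a\in[0,m]$ does not depend on the labeling. The pairwise network is $(\ell,r,m)=(1,2,2)$ in the labeling $(1,1)$.

The vector $\mathbf H(t)$ of link coefficients is known to all nodes. Throughout, the magnitudes of its entries lie between two positive constants. A statement holds for \emph{generic channels} if it holds in both of the following settings:
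\begin{enumerate}
\item the vectors $\mathbf H(t)$ are i.i.d.\ over time and have a joint density;
\item $\mathbf H(t)=\mathbf H$ is constant and lies outside a set of Lebesgue measure zero.
\end{enumerate}

Achievable rates are defined as usual. The DoF region is the closure of the set of non-negative tuples $(d_1,\dots,d_K)$ for which rates $R_k=d_k\log\rho-o(\log\rho)$ are achievable. The sum DoF, written DoF, are the maximum of $\sum_kd_k$ over this region.

Notation: $[i,j]$ is an interval of integers, and $x^+=\max(x,0)$. The submatrix of $S$ with rows $\mathcal I$ and columns $\mathcal J$, both in increasing order, is $S[\mathcal I;\mathcal J]$.

\section{DoF Outer Bounds}

\begin{theorem}\label{thm:outer}
For every channel realization and every $k$,
\begin{equation}\label{eq:window}
d_{k+1}+d_{k+2}+\dots+d_{k+\ell+r+m}\leq\ell+r,
\end{equation}
where indices that repeat modulo $K$ are counted with multiplicity. Hence the DoF are at most the right side of (\ref{eq:main}). In the pairwise network, for every $k$,
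\begin{align}
0\leq d_k&\leq1,\label{eq:r1}\\
d_{k-1}+d_k+d_{k+1}&\leq2,\label{eq:r2}\\
d_{k-1}+d_k+d_{k+2}&\leq2,\label{eq:r3}\\
d_{k-1}+d_k+d_{k+1}+d_{k+2}+d_{k+3}&\leq3.\label{eq:r4}
\end{align}
\end{theorem}

{\it Proof}: Unroll the ring into a line indexed by $\mathbb Z$. Repeat the channels, encoders and decoders with period $K$, but make all messages and noises independent. The sources and receivers relevant to any one decoder are distinct modulo $K$. Each decoder therefore has the same error probability as on the ring, and it suffices to prove the bounds on the line.

Let $\mathcal D$ be a finite set of decoders and let $\mathcal R$ be the union of their clusters. Let $\mathcal J$ be a set of $|\mathcal R|$ sources, disjoint from $\mathcal D$, such that $\det H[\mathcal R;\mathcal J]$ is a product of link coefficients. Lemma \ref{lem:mac} in the Appendix gives
\[
\sum_{k\in\mathcal D\cup\mathcal J}d_k\leq|\mathcal R|.
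\]

In the labeling $(0,m)$, take
\[
\mathcal D=[1,m],\qquad\mathcal R=[1-\ell,r],\qquad\mathcal J=[1-\ell,0]\cup[m+1,m+r].
\]
Within $\mathcal J$, receivers $i\leq0$ hear only the first interval, and receivers $i\geq1$ hear only the second. So $H[\mathcal R;\mathcal J]$ is block diagonal. Its two blocks are triangular, with diagonal entries $H_{ii}$ and $H_{i,i+m}$ respectively. Shifting indices gives (\ref{eq:window}). Summing over $k$ and using $\ell+r=M+m-1$ bounds the sum DoF.

In the pairwise network, (\ref{eq:r4}) is (\ref{eq:window}), and (\ref{eq:r1}) holds because each source has one antenna. For the other two bounds use the labeling $(1,1)$, with $\mathcal D=\{k\}$ and $\mathcal R=\{k,k+1\}$. The choices $\mathcal J=\{k-1,k+1\}$ and $\mathcal J=\{k-1,k+2\}$ give triangular matrices, and yield (\ref{eq:r2}) and (\ref{eq:r3}). \done

\section{The DoF Region of the Pairwise Network}

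Both achievability proofs use the following notion.

\begin{definition}
Let $T\geq1$ and $D_1,\dots,D_K\in[0,T]$ be integers. A \emph{polynomial channel} with these parameters assigns a non-zero polynomial $P_{ij}\in\mathbb C[z]$ to every link, so that:
\begin{itemize}
\item[(P1)] the leading coefficients are algebraically independent over $\mathbb Q$;
\item[(P2)] $\deg P_{ij}\leq T-D_j$;
\item[(P3)] for every $k$ and all $x_j\in\mathbb C[z]$ with $\deg x_j<D_j$, if $y_i=\sum_jP_{ij}x_j$ is zero for all $i\in\mathcal C_k$, then $x_k=0$.
\end{itemize}
\end{definition}

By Lemma \ref{lem:transfer} in the Appendix, the existence of a polynomial channel implies that $(D_1/T,\dots,D_K/T)$ belongs to the DoF region for generic channels.

\begin{theorem}\label{thm:region}
For every $K\geq4$ and generic channels, the DoF region of the pairwise network is the polytope (\ref{eq:r1})--(\ref{eq:r4}). In particular, ${\rm DoF}=\frac{3K}{5}$.
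\end{theorem}

{\it Proof}: By Theorem \ref{thm:outer} and time sharing, it suffices to achieve each vertex. Vertices are rational, so write $d_k=D_k/T$ and put
\[
\alpha_k=(D_k+D_{k+2}-T)^+,\qquad\gamma_k=(D_{k-1}+D_k-T)^+,\qquad\beta_k=D_k-\alpha_k-\gamma_k.
\]
We have $\beta_k\geq0$, by (\ref{eq:r3}) if $\alpha_k$ and $\gamma_k$ are both positive and by (\ref{eq:r1}) otherwise.

Choose sets $\mathcal A_k,\mathcal B_k,\mathcal G_k$ of rational numbers, of sizes $\alpha_k,\beta_k,\gamma_k$. Make all $3K$ sets pairwise disjoint, except that for each $k$ one of $\mathcal B_k$ and $\mathcal A_{k+1}$ contains the other. Choose algebraically independent leading coefficients, and give the polynomials exactly the following simple roots:
\[
P_{k,k-1}:\ \mathcal A_k\cup\mathcal B_k,\qquad
P_{kk}:\ \mathcal G_{k-1},\qquad
P_{k,k+1}:\ \mathcal A_k\cup\mathcal B_{k-1}\cup\mathcal G_{k-1}.
\]

We first check (P2). We have $\deg P_{k,k-1}=D_k-\gamma_k\leq T-D_{k-1}$. Next, $\deg P_{k+1,k+1}=\gamma_k\leq T-D_{k+1}$ by (\ref{eq:r1}) and (\ref{eq:r2}). Finally,
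\[
\deg P_{k+1,k+2}=\gamma_k+\max(\beta_k,\alpha_{k+1}).
\]
Here $\gamma_k+\beta_k=D_k-\alpha_k\leq T-D_{k+2}$, and
\[
\gamma_k+\alpha_{k+1}=(D_{k-1}+D_k-T)^++(D_{k+1}+D_{k+3}-T)^+\leq T-D_{k+2}.
\]
The last inequality is an instance of (\ref{eq:r1}), (\ref{eq:r3}), (\ref{eq:r2}) or (\ref{eq:r4}), according as neither term, only the first, only the second, or both are positive.

For (P3), suppose that $y_k=y_{k+1}=0$ and evaluate at a point $p$.
\begin{itemize}
\item If $p\in\mathcal A_k$, then $y_k(p)=P_{kk}(p)x_k(p)$ and $P_{kk}(p)\neq0$.
\item If $p\in\mathcal G_k$, then $y_{k+1}(p)=P_{k+1,k}(p)x_k(p)$ and $P_{k+1,k}(p)\neq0$.
\item If $p\in\mathcal B_k$, the two equations involve only $x_k(p)$ and $x_{k+1}(p)$. Their determinant is $P_{kk}(p)P_{k+1,k+1}(p)-P_{k,k+1}(p)P_{k+1,k}(p)$. This is a rational combination of two distinct monomials in the leading coefficients, and its first term is non-zero. So it is non-zero by (P1).
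\end{itemize}
Thus $x_k$ has $\alpha_k+\beta_k+\gamma_k=D_k$ distinct roots. Since $\deg x_k<D_k$, it is zero.

The point with all $d_k=\frac35$ lies in the polytope, and summing (\ref{eq:r4}) over $k$ shows that it maximizes the sum. \done

{\it Remark:} For this symmetric point, $T=5$ and $D_k=3$. With distinct rationals $p_1,\dots,p_K,q_1,\dots,q_K$, the construction reads
\[
P_{k,k-1}\propto(z-p_k)(z-p_{k+1}),\qquad P_{kk}\propto z-q_k,\qquad P_{k,k+1}\propto(z-p_k)(z-q_k).
\]
Decoder $k$ recovers its quadratic $x_k$ from the values at $p_k$, $p_{k+1}$ and $q_{k+1}$.

\section{Arbitrary Connectivity and Cluster Size}

We use the convention $\lcm(\ell,r)=0$ if $\ell r=0$.

\begin{theorem}\label{thm:sum}
Let $K\geq M+m$. If $\min(m,M)\leq2$ or $K\geq\lcm(\ell,r)$, then for generic channels
\[
{\rm DoF}=K\,\frac{\ell+r}{\ell+r+m}=K\,\frac{M+m-1}{M+2m-1}.
\]
\end{theorem}

{\it Proof}: The converse is Theorem \ref{thm:outer}. For achievability we construct a polynomial channel with many special points. At each of them, a block of users is isolated from the rest, and its channel matrix has a banded inverse. Every decoder in the block can then zero-force. (Banded matrices with banded inverses are studied in \cite{Strang}; we prove the fact we need in Lemma \ref{lem:band}.) Indices below are integers, and all polynomials are extended with period $K$. We set $P_{ij}=0$ if $(i,j)$ is not a link.

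\subsection{The pattern at one point}
Fix a labeling $(a,b)$ with $a\leq\ell$ and $b\leq r$. Call $N\in[1,K]$ \emph{admissible} if it is divisible by $r$ whenever $0<b<r$, and by $\ell$ whenever $0<a<\ell$. Let $\mathcal I$ be a block of $N$ consecutive indices, with $N$ admissible. We mark some links $(i,j)$ with $i\in\mathcal I$ as \emph{cuts} and some as \emph{pivots}.

Consider first the links with $j>i$. If $b=0$ there are none. If $b=r$, all of them are cuts. If $0<b<r$, divide $\mathcal I$ into consecutive segments of length $r$. For each segment, shift the indices so that it is $[1,r]$, and mark
\[
\text{cuts: }\ 1\leq i\leq r<j\leq i+b,\qquad\qquad\text{pivots: }\ 1\leq i<j\leq b.
\]
For each $\delta\in[1,b]$, a segment has $\delta$ cuts and $b-\delta$ pivots with $j-i=\delta$.

Mark the links with $j<i$ by the mirror image of this rule. That is, reverse the order of both indices and use $(a,\ell)$ in place of $(b,r)$. Altogether the pattern marks
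\begin{equation}\label{eq:count}
\frac{Na}{\ell}\text{ links in each position }\pi<a,\qquad\frac{Nb}{r}\text{ links in each position }\pi>a,
\end{equation}
and none in position $a$. These are distinct links of the ring, because $N\leq K$.

\subsection{Placing the roots}
Let $\bar a=m\ell/(\ell+r)$, and call the one or two integers $\lfloor\bar a\rfloor,\lceil\bar a\rceil$ \emph{types}. Since $m\leq\ell+r$, we have $\bar a\leq\ell$ and $m-\bar a\leq r$. Hence each type $a$ gives a labeling $(a,b)$ with $a\leq\ell$ and $b\leq r$. Call a type \emph{exceptional} if $a=b=1$.

Every non-exceptional type has an admissible $N$. If at most one of $0<a<\ell$ and $0<b<r$ holds, then one of $1,\ell,r$ is admissible. If both hold, then $m\geq3$ and $M=(\ell-a)+(r-b)+1\geq3$, so $N=\lcm(\ell,r)$ is admissible by hypothesis.

Give each type a positive integer weight $g_a$, divisible by $K!$, so that the weighted mean of the types is $\bar a$. Put
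\[
D=\sum_ag_a,\qquad F=\frac{Dm}{\ell+r},\qquad T=D+F.
\]
We construct a polynomial channel with this $T$ and with all $D_k=D$. Since $D/T=(\ell+r)/(\ell+r+m)$, this will prove the theorem.

For each non-exceptional type $a$, fix an admissible $N$. Assign $g_a/N$ points of $\mathbb C\setminus\{0\}$ to each of the $K$ blocks $[s+1,s+N]$, $0\leq s<K$. All points, over all types, are distinct. Each point $p$ carries the labeling of its type and the pattern of its block. Modulo $K$, every user lies in the block of exactly $g_a$ points of type $a$.

The exceptional type, if present, is represented by a multiple root at $0$. In that case $m=2$, and we let $n_e$ be $g_1/\ell$, $0$ or $g_1/r$ for links $e$ in position $0$, $1$ or $2$, respectively. Otherwise let $n_e=0$.

Choose algebraically independent numbers $\lambda_e$, one for each link. Introduce a parameter $\epsilon$, and an unknown $\zeta_{e,p}$ whenever $e$ is a pivot of $p$. Define
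\[
Q_e(z)=\lambda_ez^{n_e}\prod_{p:\ e\text{ is a cut of }p}(z-p)\prod_{p:\ e\text{ is a pivot of }p}(z-\zeta_{e,p}),\qquad P_e=\epsilon^{\pi(e)^2}Q_e.
\]
Property (P1) holds for every non-zero rational $\epsilon$. By (\ref{eq:count}) and cyclic symmetry,
\[
\deg P_e=\sum_{a>\pi(e)}\frac{g_aa}{\ell}+\sum_{a<\pi(e)}\frac{g_a(m-a)}{r},
\]
where $a$ ranges over the types. The types differ by at most one, so at most one of these sums is non-empty. If it is the first, it is at most $D\bar a/\ell=F$. If it is the second, it is at most $D(m-\bar a)/r=F$. This proves (P2).

\subsection{Adjusting the pivots}
Fix a point $p$ with labeling $(a,b)$ and block $\mathcal I$, and let $B=(P_{ij}(p))_{i,j\in\mathcal I}$. If $0<b<r$, let $S$ be the principal submatrix of $B$ on a segment, indexed by $[1,r]$. For $1\leq i<j\leq b$ define
\begin{equation}\label{eq:minors}
\begin{split}
\Delta_j&=\det S\big[\,[j,j+r-b-1];\ [b+1,r]\,\big],\\
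E_{ij}&=\det S\big[\,\{i\}\cup[j,j+r-b-1];\ \{j\}\cup[b+1,r]\,\big].
\end{split}
\end{equation}
If $0<a<\ell$, define the mirror images of these minors on the segments of length $\ell$. We claim that $\zeta$ and a non-zero rational $\epsilon$ can be chosen so that, for all points and all segments of both kinds,
\begin{equation}\label{eq:goal}
E_{ij}=0,\qquad\Delta_j\neq0,\qquad\det B\neq0.
\end{equation}

Consider a minor of $B$ with rows $i_1<\dots<i_s$ and columns $j_1<\dots<j_s$. The term of a permutation $\sigma$ carries $\epsilon$ to the power $\sum_t(j_{\sigma(t)}-i_t+a)^2$. By the rearrangement inequality, the identity is the unique minimizer of this exponent. Divide the minor by that minimal power of $\epsilon$. The normalized minor is a polynomial in $(\epsilon,\zeta)$, and at $\epsilon=0$ it equals the diagonal product $\prod_tQ_{i_tj_t}(p)$.

Let $\zeta^0$ be given by $\zeta^0_{e,p}=p$. At $\zeta^0$, we have $Q_e(p)=0$ exactly when $p$ marks the link $e$. The diagonal links of $B$ are unmarked. The diagonal entries of $\Delta_j$ are $(j+t,b+1+t)$ for $0\leq t<r-b$. These are links, since $1\leq b+1-j\leq b$. They are not cuts, since they stay in the segment, and they are not pivots, since their columns exceed $b$. The same holds for the mirror images. So the normalized $\det B$ and $\Delta_j$ are non-zero at $(0,\zeta^0)$.

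The diagonal product of $E_{ij}$ is that of $\Delta_j$ times $Q_e(p)$, where $e=(i,j)$ is the corresponding pivot. At $\epsilon=0$, the normalized $E_{ij}$ therefore has the form
\[
(p-\zeta_{e,p})\,u_{e,p}(\zeta),\qquad u_{e,p}(\zeta^0)\neq0,
\]
with $u_{e,p}$ a polynomial. There is one such equation for each unknown. All of them hold at $(0,\zeta^0)$, and their Jacobian with respect to $\zeta$ is diagonal and invertible there. The implicit function theorem gives a solution $\zeta(\epsilon)$ for all small $\epsilon$, tending to $\zeta^0$. By continuity, a small rational $\epsilon>0$ satisfies (\ref{eq:goal}) and keeps every $\zeta_{e,p}$ non-zero. Fix this choice.

\subsection{Decoding}
To prove (P3), suppose that $y_i=0$ for all $i\in\mathcal C_k$. Let $p$ be a point whose block $\mathcal I$ contains $k$, after a shift by a multiple of $K$. Use the labeling of $p$. Every link from outside $\mathcal I$ to a receiver in $\mathcal I$ is a cut, so $y_{\mathcal I}(p)=Bx_{\mathcal I}(p)$.

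We claim that $(B^{-1})_{kc}=0$ for $c>k+r-b$. If $b\in\{0,r\}$, then $B$ is lower triangular and this is clear. Otherwise the cuts make $B$ block lower triangular, with the matrices $S$ as diagonal blocks. Then $B^{-1}$ is block lower triangular with diagonal blocks $S^{-1}$, and the claim follows from (\ref{eq:goal}) and Lemma \ref{lem:band}. The mirror argument gives $(B^{-1})_{kc}=0$ for $c<k-\ell+a$. Hence
\[
x_k(p)=\sum_{c\in\mathcal C_k\cap\mathcal I}(B^{-1})_{kc}\,y_c(p)=0.
\]
Each non-exceptional type $a$ thus supplies $g_a$ distinct non-zero roots of $x_k$.

If the exceptional type is present, use the labeling $(1,1)$. Let $\nu_j$ be the order of vanishing of $x_j$ at $0$, with $\nu_j=\infty$ if $x_j=0$. Since $P_{ii}(0)\neq0$, the equation $y_i=0$ gives
\[
\nu_i\geq\min\Big(\nu_{i-1}+\frac{g_1}{\ell},\ \nu_{i+1}+\frac{g_1}{r}\Big),\qquad k-\ell<i<k+r.
\]
If $\nu_k$ is finite, start at $k$ and repeatedly move to a neighbor attaining the minimum. The order strictly decreases, so the walk never reverses. It reaches $k-\ell$ in $\ell$ steps or $k+r$ in $r$ steps. In either case $\nu_k\geq g_1$.

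So $x_k$ has at least $\sum_ag_a=D$ roots, counted with multiplicity, while $\deg x_k<D$. Therefore $x_k=0$, and Lemma \ref{lem:transfer} completes the proof. \done

\section{Connectivity versus Cooperation}

With $M=2$, Theorem \ref{thm:sum} gives $K\frac{m+1}{2m+1}$ DoF for every $m\in[1,K-2]$. Over this whole range, each increase in connectivity strictly lowers the DoF.

For the fully connected network with $M=2$ and generic coefficients, \cite[Theorem 2]{AEV} bounds the DoF by $\frac{K+1}{2}$ for odd $K$ and by $\frac{K^2}{2(K-1)}$ for even $K$. The pairwise network has $\frac{3K}{5}$ DoF. This equals the bound for $K=5,6$ and exceeds it for all $K\geq7$. The comparison $\frac{12}{5}<\frac83$ in \cite{WJSW} therefore has no analogue in larger pairwise networks.

In general, the DoF per user in (\ref{eq:main}) equal $\frac{1+\kappa}{2+\kappa}$, where $\kappa=\frac{M-1}{m}$. In a large ring they depend only on the ratio of the number of additional receivers per decoder to the number of additional sources per receiver.

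\section{Conclusion}
We found the generic DoF region of the network of \cite{WJSW} for every $K\geq4$, and the generic sum DoF of sufficiently large rings for every connectivity, cluster size and offset.

Theorem \ref{thm:sum} leaves out the case $\min(m,M)\geq3$ with $M+m\leq K<\lcm(\ell,r)$. The outer bound still holds there, but our blocks may not fit in the ring, and we do not know whether the bound is always tight. Rings with $K<M+m$, which include fully connected networks with $M\geq2$, lie outside our model.

\appendix

\begin{lemma}\label{lem:mac}
For $\mathcal D,\mathcal R,\mathcal J$ as in the proof of Theorem \ref{thm:outer}, all achievable rates satisfy
\[
\sum_{k\in\mathcal D\cup\mathcal J}R_k\leq|\mathcal R|\log\rho+O(1).
\]
\end{lemma}

{\it Proof}: Let $n$ be the block length, and let $\mathcal O$ be the set of all other sources heard in $\mathcal R$. The power constraint, Fano's inequality and the independence of the messages give
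\begin{align*}
n\big(|\mathcal R|\log\rho+O(1)\big)&\geq I(W_{\mathcal D},W_{\mathcal J};Y_{\mathcal R}^n\mid W_{\mathcal O})\\
&\geq n\sum_{k\in\mathcal D}R_k+\sum_{j\in\mathcal J}I(W_j;Y_{\mathcal R}^n\mid W_{\mathcal D},W_{\mathcal O})-o(n).
\end{align*}
The matrices $H(t)[\mathcal R;\mathcal J]$ have bounded entries and determinants bounded away from zero, so their inverses are uniformly bounded. Subtracting the known signals and inverting produces $X_j^n+\tilde Z_j^n$, where $\tilde Z_j$ is Gaussian, independent over time, and of bounded variance. The $j$th term of the last sum is thus at least $I(W_j;X_j^n+\tilde Z_j^n)$.

Given all messages except $W_j$, Decoder $j$ has a sufficient statistic $X_j^n+\hat Z_j^n$, whose Gaussian noise has variance bounded away from zero. Taking a copy of $\hat Z_j^n$ independent of $\tilde Z_j^n$, we get
\[
nR_j-o(n)\leq I(W_j;X_j^n+\hat Z_j^n)\leq I(W_j;X_j^n+\tilde Z_j^n)+h(\hat Z_j^n-\tilde Z_j^n)-h(\hat Z_j^n).
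\]
The entropy difference is at most $n$ times a constant independent of $\rho$. Combine the two displays, divide by $n$, and let $n\to\infty$. \done

\begin{lemma}\label{lem:transfer}
If a polynomial channel with parameters $T,D_1,\dots,D_K$ exists, then $(D_1/T,\dots,D_K/T)$ lies in the DoF region for generic channels.
\end{lemma}

{\it Proof}: {\it Step 1: Signal spaces.} Let $V_L\subset\mathbb C$ be the $\mathbb Q$-span of all products of at most $L$ coefficients of the polynomials $P_{ij}$, including the empty product. Its dimension $v_L$ is non-decreasing and grows at most polynomially in $L$. So $v_L/v_{L+1}\to1$ along a subsequence.

Let $A_j$ be the space of polynomials of degree less than $D_j$ with coefficients in $V_L$. By (P2),
\[
\dim_{\mathbb Q}A_j=D_jv_L,\qquad\dim_{\mathbb Q}\sum_jP_{ij}A_j\leq\tau:=Tv_{L+1}.
\]
Note that $\tau\geq2$ by (P1). It suffices to achieve $D_kv_L/\tau$ DoF for all users $k$ simultaneously, for each fixed $L$.

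{\it Step 2: Precoders.} The polynomials $P_{ij}$ are algebraically independent over $\mathbb Q$. Indeed, give each variable in a supposed relation the weight $\deg P_{ij}$. The part of highest weight would then be a relation among the leading coefficients, contrary to (P1).

Let $\mathbf h=(h_{ij})$ be indeterminates, one for each link. The substitution $h_{ij}\mapsto P_{ij}$ makes $\mathbb C(z)$ a vector space over the field $\mathbb Q(\mathbf h)$. Choose a basis $w_1,\dots,w_s$ for the span of all the $A_j$ over this field. After dividing the basis by a common denominator, all elements of the $A_j$ have coordinates in $\mathbb Q[\mathbf h]$.

Let $A$ be the sum of all the spaces $A_j$ and $P_{ij}A_j$. It has finite dimension over $\mathbb Q$. Fix one of the indeterminates, $h_*$, and an integer $\nu$ greater than the $h_*$-degree of every coordinate of every element of $A$. Define
\[
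\phi\Big(\sum_tf_tw_t\Big)=\sum_tf_t\,h_*^{\nu t}.
\]
This map is $\mathbb Q(\mathbf h)$-linear, so $\phi(P_{ij}x)=h_{ij}\phi(x)$. It is injective on $A$, because different summands contain different powers of $h_*$. Hence the spaces $U_j=\phi(A_j)\subset\mathbb Q[\mathbf h]$ have dimension $D_jv_L$, and $G_i=\sum_jh_{ij}U_j$ has dimension at most $\tau$. By injectivity, (P3) also holds for inputs $x_j\in U_j$ and coefficients $h_{ij}$.

Choose bases $\{u_{j\mu}\}$ of $U_j$ and $\{\psi_{i\eta}\}$ of $G_i$. Scale the latter so that each $h_{ij}u_{j\mu}$ has integer coordinates. For symbols $\xi_{j\mu}$ we obtain the identity
\[
\sum_jh_{ij}\sum_\mu\xi_{j\mu}u_{j\mu}(\mathbf h)=\sum_\eta\sigma_{i\eta}(\xi)\,\psi_{i\eta}(\mathbf h),
\]
where the $\sigma_{i\eta}$ are linear forms with integer coefficients. By (P3), each $\xi_{k\mu}$ vanishes on the common rational kernel of the forms $\sigma_{i\eta}$ with $i\in\mathcal C_k$. It is therefore a fixed linear combination of these forms. It remains to let each receiver recover its at most $\tau$ forms.

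{\it Step 3: Time-varying channels.} Over $\tau$ time slots, Source $j$ sends $\sum_\mu\xi_{j\mu}u_{j\mu}(\mathbf H(t))$. The symbols are independent Gaussians of power $c\rho$. Since the channels are bounded, a small constant $c>0$ meets the power constraint.

For each $i$, the polynomials $\psi_{i\eta}$ have rational coefficients and are linearly independent over $\mathbb Q$, hence also over $\mathbb C$. A maximal minor of $(\psi_{i\eta}(\mathbf H(t)))_{t,\eta}$ is therefore a non-zero polynomial in the channel coefficients. So this matrix has full column rank almost surely.

Decoder $k$ thus obtains each $\xi_{k\mu}$ free of interference, in Gaussian noise of a variance $\omega$ that is finite almost surely and does not depend on $\rho$. Coding over many such groups of slots gives each symbol the rate $\mathbb E\log(1+c\rho/\omega)$. By Fatou's lemma this is at least $(1-o(1))\log\rho$. User $k$ has $D_kv_L$ symbols per $\tau$ slots, as required.

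{\it Step 4: Constant channels.} We use the following consequence of Kleinbock's theorem \cite[Theorem 1.1]{Kleinbock}. Let $f_1,\dots,f_s$ be holomorphic on a domain in $\mathbb C^d$, with $1,f_1,\dots,f_s$ linearly independent over $\mathbb R$. Then at almost every point, for each $\delta>0$, the inequality
\[
|q_0+q_1f_1+\dots+q_sf_s|\leq\big(\max_{t\geq1}|q_t|\big)^{-(s-1)/2-\delta}
\]
has only finitely many integer solutions with $(q_1,\dots,q_s)\neq0$.

Apply this to the ratios $\psi_{i\eta}/\psi_{i1}$ with $\eta\geq2$. Also, at almost every $\mathbf H$, no non-trivial integer combination of the $\psi_{i\eta}$ vanishes. So for almost every $\mathbf H$ and every $\delta>0$ there is $c'>0$ such that
\[
\Big|\sum_\eta q_\eta\psi_{i\eta}(\mathbf H)\Big|\geq c'\,\|q\|_\infty^{-(\tau-2)/2-\delta}
\]
for all non-zero integer vectors $q$. If $\dim G_i\leq1$, this needs no theorem.

Let the symbols be independent and uniform on the integers in $[-J,J]$, where $J=\lfloor\rho^{1/(\tau+4\delta)}\rfloor$. In one time slot, Source $j$ sends $c\sqrt\rho\,J^{-1}\sum_\mu\xi_{j\mu}u_{j\mu}(\mathbf H)$, with $c$ small enough for the power constraint. The forms $\sigma_{i\eta}(\xi)$ are integers of size $O(J)$. Distinct vectors of their values give received points whose distance is at least a constant times
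\[
\sqrt\rho\,J^{-\tau/2-\delta}\geq J^\delta.
\]
Every receiver therefore recovers its forms with error probability tending to zero as $\rho\to\infty$. By Fano's inequality and an outer code, User $k$ achieves the rate $(1-o(1))D_kv_L\log J$, which is $D_kv_L/(\tau+4\delta)$ DoF. Let $\delta\to0$. The union of the excluded sets over all $L$ still has measure zero. \done

\begin{lemma}\label{lem:band}
Let $0<b<r$ and let $S$ be an invertible $r\times r$ matrix. Suppose that the minors (\ref{eq:minors}) satisfy $\Delta_j\neq0$ and $E_{ij}=0$ for all $1\leq i<j\leq b$. Then $(S^{-1})_{kc}=0$ whenever $c>k+r-b$.
\end{lemma}

{\it Proof}: Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis, and let $j\in[2,b]$. Since $\Delta_j\neq0$, there is a vector $\mathbf v_j$ supported on $\{j\}\cup[b+1,r]$, with $j$th entry $1$, that is annihilated by rows $j,\dots,j+r-b-1$ of $S$. On these columns, every row $i<j$ is a combination of those rows, because $E_{ij}=0$. Hence
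\[
S\mathbf v_j\in\operatorname{span}(\mathbf e_{j+r-b},\dots,\mathbf e_r).
\]

Now let $c>k+r-b$ and put $j=c-r+b$, so that $k<j\leq b$. The vectors $\mathbf v_j,\dots,\mathbf v_b$ are linearly independent, and there are $r-c+1$ of them. Their images under $S$ lie in $\operatorname{span}(\mathbf e_c,\dots,\mathbf e_r)$, and so form a basis of it. Thus $S^{-1}\mathbf e_c$ is a combination of $\mathbf v_j,\dots,\mathbf v_b$. All of these vanish in coordinate $k$. \done

\end{document}
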